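\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\Q{{\bf Q}}
\def\Var{\mathop{\rm Var}}
\newcommand{\pf}[1]{\noindent\textbf{#1}\ }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{The final size distribution of an epidemic on a random graph with tunable clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In this paper, the probability that a Reed-Frost epidemic on a sparse random intersection graph with $n$ vertices infects exactly $k$ individuals is determined up to a factor $1+o(1)$, simultaneously for all $1\le k\le n$. The formula holds below, at and above the epidemic threshold, uniformly on compact sets of parameters. For fixed $k$ it reduces to the branching process approximation of Britton, Deijfen, Lager{\aa}s and Lindholm. That approximation is shown to have vanishing relative error precisely up to sizes $o(n^{1/2})$ when $R_0\ne1$ and $o(n^{2/3})$ when $R_0=1$. Large deviation asymptotics, including the prefactor, and a local limit theorem are also obtained.
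\end{abstract}

\section{Introduction}

The subject of this paper is the number $E^{(n)}$ of individuals that are ever infected in a Reed-Frost epidemic on a clustered network with $n$ vertices. The network is a random intersection graph: people join groups at random, and those who have a group in common are neighbors. The epidemic has one index case, and an infective passes the disease to each susceptible neighbor with probability $p$.

Britton et al.\ (2008) proved that $E^{(n)}$ converges in distribution to the total progeny $E$ of a branching process. This identifies the threshold parameter $R_0$ and the limit of $\P(E^{(n)}=k)$ for fixed $k$. A law of large numbers for a major outbreak is now also available, from the work of Bollob\'as et al.\ (2011), Ball et al.\ (2014) and van der Hofstad et al.\ (2022) on more general models; see Lager{\aa}s and Lindholm (2008) for $p=1$. For intersection graphs without percolation, critical scaling limits are given by Wang (2023) and Clancy (2024). Normal limits for the largest component of related graphs are in Dong and Hu (2022) and Shabanov and Zakharov (2026). These results describe typical outcomes, and do not determine the probability of a given size $k$ that grows with $n$.

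More is known in the absence of clustering. Stepanov (1970) found the asymptotic probability that an Erd\H{o}s-R\'enyi graph is connected, which gives the final size probabilities under homogeneous mixing. Barbour and Utev (2004) studied how long such an epidemic stays close to a branching process. Connected uniform hypergraphs were counted by Behrisch et al.\ (2014) and Bollob\'as and Riordan (2016), who also proved local limit theorems. For connected bipartite graphs, see Chinyaev (2025) and, on the exponential scale, Andreis and Veshaj (2026). The present model has further difficulties. Groups have unbounded size, percolation breaks a group into several dependent pieces, and a pair of individuals with two common groups still has only one chance of transmission. All of this affects the answer.

Our aim is to find $\P(E^{(n)}=k)$ asymptotically for \emph{every} $k$, with no restriction on $R_0$. The result is a single formula, Theorem \ref{main}, which covers minor outbreaks, the critical scale $n^{2/3}$, major outbreaks, and all moderate and large deviations, including the event that everybody is infected. To our knowledge, no such formula was previously known for this model.

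Several of our tools come from the unclustered setting. Making a prescribed component size typical by a change of parameters is an idea used by Stepanov (1970). Connectivity has been expressed through tilted walks that stay positive by van der Hofstad and Spencer (2006) and Chinyaev and Shklyaev (2025). The role of the Brownian excursion area goes back to Spencer (1997) and Aldous (1997). Passing from a central to a local limit theorem by smoothing is the strategy of Behrisch et al.\ (2014) and Bollob\'as and Riordan (2016), although our smoothing is different and rests on the method of Nash (1958). The sieve for short cycles is modelled on Bollob\'as (1980).

Section 2 describes the graph and a more tractable variant of it. The main result is stated in Section 3. Sections 4--6 treat the variant, and in Section 7 the result is carried over to the original graph. Consequences for the final outcome are derived in Section 8, and Section 9 discusses what is left open.

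\section{Random intersection graphs}

Take $n$ individuals and $m=\lfloor\beta n\rfloor$ groups, and let each individual belong to each group independently with probability $\gamma/n$. In the graph $\mathcal G^{(n)}$, two individuals are joined by a single edge if they have at least one group in common. The model is due to Karo\'nski et al.\ (1999). Its mean degree tends to $\beta\gamma^2$ and its clustering to $(1+\beta\gamma)^{-1}$; see Deijfen and Kets (2009).

In the \emph{slot model} with parameter $\gamma$, each group instead has an independent Poisson($\gamma$) number of slots, and all slots are assigned to independent uniformly chosen individuals. A \emph{repeat} is a pair of slots of one group that are assigned to the same individual. An \emph{overlap} consists of two slots of one group, two slots of another group, and a matching between these pairs such that matched slots are assigned to the same individual.

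Let the parameter be $\gamma_n=\gamma/(1-\gamma/n)$. The numbers of slots that the various groups assign to the various individuals are independent Poisson($\gamma_n/n$) variables. Conditioning on the absence of repeats makes them independent Bernoulli($\gamma/n$) variables, and so produces the memberships of $\mathcal G^{(n)}$. Moreover,
\begin{equation}\label{norepeat}
\P(\mbox{no repeat})=\big(e^{-\gamma_n/n}(1+\gamma_n/n)\big)^{nm}\sim e^{-\beta\gamma^2/2}.
\end{equation}

\section{The epidemic model and the law of its final size}

Keep each edge of $\mathcal G^{(n)}$ independently with probability $p=1-q$. The final size $E^{(n)}$, which includes the index case, is distributed as the size of the resulting cluster of individual 1.

Let $\Gamma$ be an Erd\H{o}s-R\'enyi graph with a Poisson($\gamma$) number of vertices and edge probability $p$. We call the components of such a graph its \emph{parts}, and write $|H|$ for the number of vertices of a graph $H$. For $i=1,2$, form $\Gamma_i$ by adding a vertex to $\Gamma$ and joining it to each old vertex independently with probability $1-q^i$. Let $1+R$ be the size of the part of the new vertex in $\Gamma_1$. The approximating branching process has offspring generating function
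$$
f(z)=\exp\{\beta\gamma(\E[z^R]-1)\},
$$
mean $R_0=f'(1)$, extinction probability $\rho$ and total progeny $E$. Theorem 3.1 of Britton et al.\ (2008) says that $\P(E^{(n)}=k)\to\P(E=k)$ when $\beta,\gamma,p$ and $k$ are fixed.

For $x\in[0,1]$ and $b>0$, put $a=b+x$ and
$$
w(s)=(1-x)^s+a^s-b^s,\qquad W(H)=\prod_{C\textrm{ part of }H}w(|C|),\qquad \Phi=\E[W(\Gamma)],
$$
$$
\psi(x,b)=\beta\log\Phi+\int_0^x\log\frac{1-u}{b+u}\,du .
$$
The rate function of the final size will be
$$
I(x)=-\min_{b>0}\psi(x,b).
$$
With $\nu_s$ the number of parts of size $s$ in $\Gamma$, also let
$$
\mu_s=\frac{\beta\,\E[W(\Gamma)\nu_s]}{w(s)\Phi},\qquad G(z)=\sum_{s\ge1}s\mu_sz^{s-1},\qquad F(z)=G(z)-\log z .
$$
By Lemma \ref{saddle} below, the minimum is attained at a unique point $b=b(x)$ when $x>0$. Unless stated otherwise, everything is evaluated at this point. Define
$$
v=\partial_b^2\psi(x,b),\qquad \delta=1-bG'(b)=-bF'(b).
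$$

Short cycles contribute a further constant. Let $\Phi_i=\E[W(\Gamma_i)]$. Let $\Delta$ consist of two disjoint independent copies of $\Gamma$ and two new vertices, each of which is joined to each old vertex independently with probability $p$. Let $\Delta^+$ be $\Delta$ together with the edge between the new vertices. Set
$$
J=\frac{\beta\gamma^2}{2\Phi}(2\Phi_1-\Phi-\Phi_2)+\frac{\beta^2\gamma^4pq}{4\Phi^2}\,\E[W(\Delta)-W(\Delta^+)],
\qquad
U(x)=\frac{2\delta e^J}{v\sqrt{ab}}\sqrt{\frac{xv'(0)}{v}} .
$$
Finally, let $\chi(j)=j^je^{-j}/j!$, with $\chi(0)=1$, and
$$
\Lambda(t)=e^{-t^2/24}\,\E[e^{t\Xi}],
$$
where $\Xi$ is the area under a standard Brownian excursion. It is known that $\Lambda(t)\sim t^2/2$ as $t\to\infty$; see Janson (2007).

\begin{theorem}\label{main}
Let $(\beta,\gamma,p)$ range over a compact subset of $(0,\infty)^2\times(0,1]$, with $\beta n$ an integer. As $n\to\infty$, uniformly in these parameters and in $1\le k\le n$,
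$$
\frac{\P(E^{(n)}=k)}{\P(E=k)}=(1+o(1))\,U(x)\,\Lambda\big(x\sqrt{nv}\big)\sqrt{2\pi n}\,\chi(n-k)\,e^{-n(I(x)-xI'(0))},
$$
where $x=k/n$.
\end{theorem}

If $\beta n$ is not an integer, the theorem applies with $\beta$ replaced by $m/n$. We shall see that, for $k\to\infty$, the theorem is equivalent to
\begin{equation}\label{explicit}
\P(E^{(n)}=k)\sim e^J\,\Pi,\qquad\mbox{where}\quad
\Pi=\frac{2\delta\,\Lambda(x\sqrt{nv})}{k\,v^{3/2}\sqrt{ab}}\,\chi(n-k)\,e^{-nI(x)} .
\end{equation}
When $k/n^{2/3}\to\infty$, this simplifies to
\begin{equation}\label{explicit2}
\P(E^{(n)}=k)\sim\frac{x\delta}{\sqrt{abv}}\,\chi(n-k)\,e^{J-nI(x)} .
\end{equation}
For $p=1$, for example, $\Phi=e^{-\gamma x}+e^{\gamma(a-1)}-e^{\gamma(b-1)}$ and $J=\frac12\beta\gamma^2\partial_\gamma\log\Phi$.

\begin{corr}\label{cor}
Fix $\beta,\gamma>0$ and $p\in(0,1]$.
\begin{itemize}
\item[\rm(a)] The ratio $\P(E^{(n)}=k)/\P(E=k)$ tends to 1 uniformly in $k\le k_n$ if and only if $k_n=o(n^{1/2})$ in the case $R_0\ne1$, and if and only if $k_n=o(n^{2/3})$ in the case $R_0=1$.
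\item[\rm(b)] Uniformly in $k$, we have $\log\P(E^{(n)}=k)=-nI(k/n)+O(\log n)$. The function $I$ is non-negative and vanishes only at $0$ and $1-\rho$.
\item[\rm(c)] Let $R_0>1$ and $\varsigma^2=\rho^2v/(1-f'(\rho))^2$, with $v$ evaluated at $x=1-\rho$. If $k-(1-\rho)n=o(n^{2/3})$, then
$$
\P(E^{(n)}=k)\sim\frac{1-\rho}{\sqrt{2\pi n\varsigma^2}}\exp\left\{-\frac{(k-(1-\rho)n)^2}{2n\varsigma^2}\right\}.
$$
\end{itemize}
\end{corr}

We begin with a lemma on the minimization problem. A \emph{marked group} is obtained by weighting the law of $\Gamma$ by $W(\Gamma)/\Phi$ and then marking the parts independently. A part of size $s$ gets a mark $u\in(0,x)$ with density $s(a-u)^{s-1}/w(s)$, and is unmarked with the remaining probability $(1-x)^s/w(s)$. Let $\zeta$ be the sum of $(s-1)/(a-u)$ over the marked parts, and put
$$
y(u)=F(a)-F(a-u).
$$

\begin{lemma}\label{saddle}
For $x\in(0,1]$, the function $\psi(x,\cdot)$ has exactly one critical point, which is its minimum. At this point $F(a)=F(b)$, $y(u)\asymp u(x-u)$ on $[0,x]$, and
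\begin{equation}\label{var}
\beta\E[\zeta]=\log(a/b),\qquad v=\beta\Var\zeta+\int_0^x\frac{y(u)}{(a-u)^2}\,du .
\end{equation}
The functions $b$, $v/x$ and $\delta/x$ extend to positive analytic functions on $[0,1]$, and $I$ is analytic on $[0,1)$. These functions and their derivatives are jointly continuous in $x$ and the parameters. At $x=0$, the point $b$ minimizes $f(z)/z$, and
$$
I'(0)=-\log(f(b)/b),\qquad v'(0)=F''(b),\qquad \delta'(0)=bF''(b)/2,\qquad U(0)=1 .
$$
\end{lemma}

\pf{Proof of Lemma \ref{saddle}} Since $|\Gamma|$ has all exponential moments, $\Phi$ is entire in $(x,b,\gamma)$, and it is continuous in $p$ along with its derivatives. Differentiating under the integral in $w(s)=(1-x)^s+\int_0^xs(b+x-u)^{s-1}du$ gives, for arbitrary $b>0$,
$$
\beta\,\partial_b\log\Phi=\beta\E[\zeta]=G(a)-G(b),\qquad
\beta\,\partial_b^2\log\Phi=\beta\Var\zeta-\int_b^a\frac{G'(z)}{z}\,dz .
$$
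Hence $\partial_b\psi=F(a)-F(b)$ and $\partial_b^2\psi=\beta\Var\zeta-\int_b^aF'(z)z^{-1}dz$. At a critical point, integration by parts yields (\ref{var}). As $F$ is strictly convex, $y>0$ on $(0,x)$. Every critical point is therefore a strict local minimum, so there is at most one. One exists, because $\partial_b\psi\to-\infty$ as $b\to0$, while $\Phi$ grows faster than any power of $b$ as $b\to\infty$.

At $x=0$ we have $W\equiv1$ and $s\mu_s=\beta\gamma\P(R=s-1)$, so that $F(z)=\beta\gamma+\log(f(z)/z)$. Also $\psi=x\log(f(b)/b)+O(x^2)$. Thus $x^{-1}\partial_b\psi$ extends analytically to $x=0$, where it equals $F'(b)$ and has a unique, simple zero. The implicit function theorem gives the regularity statements and the values of $I'(0)$ and $v'(0)$. By compactness, $b\asymp1$ and $F''\asymp1$ on $[b/2,a]$. Together with $F(a)=F(b)$, this gives $y(u)\asymp u(x-u)$, $\delta\asymp x$ and the value of $\delta'(0)$. Since $J=0$ at $x=0$, we get $U(0)=1$.\done

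At $x=0$, the law with generating function $f(bz)/f(b)$ has mean 1 and variance $b^2F''(b)$. The formula $\P(E=k)=k^{-1}[z^{k-1}]f(z)^k$ and the local limit theorem therefore give
\begin{equation}\label{progeny}
\P(E=k)\sim\frac{e^{-kI'(0)}}{k\sqrt{2\pi kv'(0)}}\qquad(k\to\infty),
\end{equation}
uniformly in the parameters. This shows that Theorem \ref{main} and (\ref{explicit}) are equivalent for $k\to\infty$.

To prove uniformity, it is enough to consider an arbitrary sequence of values of $(n,k,\beta,\gamma,p)$. Passing to a subsequence, we may assume that the parameters and $x$ converge, that $k^3/n^2$ has a limit in $[0,\infty]$, and that $k$ is either constant or tends to infinity. The positive constants $c,C,K$ below do not depend on $n$ and may change from line to line.

\section{An exploration process and a change of measure}

Consider the slot model with parameter $\gamma$. Join each pair of slots within a group independently with probability $p$, so that the groups carry independent copies of $\Gamma$. Two individuals are linked if they hold adjacent slots. We need a slight extension, in which there are $m-j$ groups and one additional deterministic graph $H$, whose vertices are assigned to individuals like all other slots. Let $P_{j,H}$ be the probability that the cluster of individual 1 then has size $k$.

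\begin{prop}\label{slot}
Let $k\to\infty$, and let $\Pi$ be as in {\rm(\ref{explicit})}.
\begin{itemize}
\item[\rm(a)] For fixed $j$ and $H$, we have $P_{j,H}\sim\Phi^{-j}W(H)\,\Pi$.
\item[\rm(b)] There is a constant $K$ such that $P_{j,H}\le K^{1+j+|H|}\,\Pi$ for all $0\le j\le m$ and all $H$.
\end{itemize}
\end{prop}

The proof occupies this section and the next two. Represent each individual by a unit interval, and place the slots at independent uniform points in the union of the intervals. Scan the intervals one at a time at unit speed, beginning with that of individual 1. When a slot of a part of size $s$ is met for the first time, the part is \emph{triggered} and its other $s-1$ slots \emph{arrive} at a queue. A waiting slot that is met by the scan \emph{departs}. At each positive integer time, the first slot in the queue is removed, and the interval containing it is scanned next. If there is no such slot, the exploration ends.

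Let $A(t)$ be the number of arrivals up to time $t$, minus the number of departures, minus $\lfloor t\rfloor$. The cluster size is $\tau=\min\{t:A(t)=-1\}$. At time $t$, the slots not yet located are independent and uniform on the unscanned set. Hence, given the parts, the trigger times are independent with densities $s(n-t)^{s-1}n^{-s}$, and departures occur at rate $A(t)/(n-t)$.

Consider a history with $\tau=k$, in which parts of sizes $s_i$ are triggered at times $t_i<k$ and departures occur at times $u_1<\dots<u_\ell$. Since $A(0)=A(k-)=0$, summation by parts shows that, for every real $N\ge k$,
\begin{equation}\label{parts}
\exp\Big\{-\int_0^k\frac{A(t)}{N-t}\,dt\Big\}=(N-1)_{k-1}\prod_i(N-t_i)^{-(s_i-1)}\prod_l(N-u_l),
\end{equation}
where $(\cdot)_{k-1}$ is a falling factorial. Taking $N=n$, we find that the history has density
\begin{equation}\label{density}
(n-1)_{k-1}\prod_{\rm not\ triggered}(1-x)^s\ \prod_is_in^{-s_i}\ \prod_lA(u_l-).
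\end{equation}

From now on let $N=an$. We define a new law $\Q$ for the process on $[0,k]$. The groups are independent marked groups, and the parts of $H$ are marked by the same rule. A part with mark $u$ is triggered at time $nu$, and departures occur at rate $A(t)^+/(N-t)$. By (\ref{parts}), the joint density of the groups and the history is changed only in that $(n-1)_{k-1}$ in (\ref{density}) is replaced by $(N-1)_{k-1}/(\Phi^{m-j}W(H))$. Thus we have the identity
\begin{equation}\label{identity}
P_{j,H}=\frac{(n-1)_{k-1}}{(N-1)_{k-1}}\,\Phi^{m-j}\,W(H)\,\Q(\tau=k).
\end{equation}
Since $N-k=bn\asymp n$, Stirling's formula gives
$$
\frac{(n-1)_{k-1}}{(N-1)_{k-1}}\,\Phi^m\sim\sqrt{2\pi nab}\;\chi(n-k)\,e^{-nI(x)} .
$$
Part (a) of the proposition therefore amounts to
\begin{equation}\label{target}
\Q(\tau=k)\sim\Pi^*:=\frac{2\delta\,\Lambda(x\sqrt{nv})}{k\,ab\,v^{3/2}\sqrt{2\pi n}} .
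\end{equation}
A group is empty with probability $e^{-\gamma}$, so $P_{j,H}\le e^{\gamma j}P_{0,H}$. Also $W(H)\le K^{|H|}$ and $\Pi^*\ge cn^{-3/2}$, so (b) is trivial when $|H|>\log n$. Hence (b) follows once we show that
\begin{equation}\label{targetb}
\Q(\tau=k)\le K^{1+|H|}\,\Pi^*\qquad\mbox{for }j=0\mbox{ and }|H|\le\log n .
\end{equation}

The following properties of $\Q$ will be used repeatedly. Each exponential moment of the size of a group is bounded. The trigger time of a part of size $s$ has density at most $K^s/n$, because $w(s)\ge2^{1-s}$. With $m$ groups, their parts of size $s$ are triggered at mean rate $s\mu_s(a-t/n)^{s-1}$. Finally, a group is empty with probability at least $c$, and the groups that consist of a single edge produce arrivals at a mean rate of order 1.

\section{Outbreaks of size $O(n^{2/3})$}

Suppose that $k\to\infty$ and $k=O(n^{2/3})$. Put
$$
\sigma^2=b^2F''(b),\qquad \bar N=N-k/2,\qquad t_*=\sigma k^{3/2}/\bar N .
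$$
By Lemma \ref{saddle}, $t_*\sim x\sqrt{nv}$ and $\Pi^*\sim\Lambda(t_*)/(k\sqrt{2\pi\sigma^2k})$.

Let $\mathbf s=(s_i)$ list the sizes of the parts triggered in $(0,k)$. On $\{\tau=k\}$, the number of departures is $\ell=\sum(s_i-1)-(k-1)$, so only $\ell\ge0$ matters. Let $\E_0$ refer to independent uniform times $t_i$ and $u_1,\dots,u_\ell$ in $(0,k)$, and let $A$ be the path built from them. Its $k$ increments over unit intervals sum to $-1$. By the cycle lemma, exactly one of the $k$ integer rotations of the path is non-negative at $0,\dots,k-1$, namely the one starting at the first minimum over the integers. Let $A^*_l$ be the height of this rotated path just before the departure $u_l$. If the rotated path is negative anywhere in $[0,k)$, then some $A_l^*$ is zero. Integrating the density of the history and using (\ref{parts}), we obtain
\begin{equation}\label{cycle}
k\,\Q(\tau=k\mid\mathbf s)=\omega\,\frac{(k/\bar N)^\ell}{\ell!}\,\E_0\Big[\prod_{l=1}^\ell A_l^*\Big],
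\qquad
\omega=\frac{(N-1)_{k-1}}{\bar N^{k-1}}\prod_i\frac{s_ik\bar N^{s_i-1}}{N^{s_i}-(N-k)^{s_i}} .
\end{equation}
The reciprocal of the $i$th factor in the last product is $\int_{-1/2}^{1/2}(1+uk/\bar N)^{s_i-1}du\ge1$. Also $(N-1)_{k-1}\le\bar N^{k-1}$, so $\omega\le1$.

\medskip\noindent\emph{An upper bound.} Let $Y=\sup_t|\sum_i(s_i-1)(\mathbf 1\{t_i\le t\}-t/k)|$. Then $A_l^*\le C(Y+\ell+1)$. Symmetrization and L\'evy's inequality give $\E_0[e^{\lambda Y}]\le4\prod_i\cosh(2\lambda(s_i-1))$ for $\lambda>0$. Using $z^\ell/\ell!\le e^{-2\ell}\exp(e^2z)$ and $x=O(k^{-1/2})$, we get
\begin{equation}\label{dom}
k\,\Q(\tau=k\mid\mathbf s)\le Ce^{-\ell}Z,\qquad Z=\prod_i\cosh\big(C(s_i-1)/\sqrt k\big).
\end{equation}
The variable $Z^2$ is a product of independent factors. That of $H$ is at most $K^{|H|}$, and that of a group has mean $1+O(x/k)$. Whether or not we weight by these factors, a group contributes 0 to $\sum(s_i-1)$ with probability at least $c$, and contributes 1 with probability at least $cx$. The characteristic function of the sum is thus at most $e^{-ck\lambda^2}$ in modulus for $|\lambda|\le\pi$. Fourier inversion yields
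\begin{equation}\label{Z2}
\E_\Q[Z^2;\ell=r]\le K^{1+|H|}k^{-1/2}\qquad\mbox{for all }r .
\end{equation}
As $Z\ge1$, this and (\ref{dom}) prove (\ref{targetb}).

\medskip\noindent\emph{The limit.} Now fix $j$, $H$ and $r\ge0$. Since $\int_b^aF'=0$ and $F'=O(x)$ on $[b,a]$,
$$
\E_\Q\sum(s_i-1)=n\int_b^azG'(z)\,dz+O(1)=k+O(nx^3)+O(1)=k+O(1).
$$
Similarly, $\E_\Q\sum(s_i-1)^2\sim k(b^2G''(b)+bG'(b))\sim\sigma^2k$. The variance of $\sum(s_i-1)$ differs from this by $O(nx^2)+O(1)=o(k)$, and the third absolute moments of the contributions of the groups sum to $O(k)$. With the above bound on the characteristic function, Fourier inversion gives $\Q(\ell=r)\sim(2\pi\sigma^2k)^{-1/2}$.

Call $\mathbf s$ typical if $\sum(s_i-1)^2$ is within $k^{4/5}$ of its mean and $\max s_i\le k^{1/4}$. By Chebyshev's and Markov's inequalities, $\mathbf s$ is atypical with probability $o(k^{-1/2})$. By (\ref{Z2}) and Cauchy-Schwarz, $\E_\Q[Z;\ell=r,\ \mathbf s\mbox{ atypical}]=o(k^{-1/2})$.

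For typical $\mathbf s$ with $\ell=r$, Taylor expansion gives
$$
\log\omega=-\frac{k^2}{24\bar N^2}\Big(k+\sum_i(s_i-1)(s_i-2)\Big)+o(1)=-\frac{t_*^2}{24}+o(1).
$$
Under $\E_0$, the process $A(k\,\cdot)/(\sigma\sqrt k)$ is, up to a vanishing error, a weighted empirical process with negligible weights. It converges to a Brownian bridge (Kallenberg 1973), independent of the $u_l/k$. The area between a Brownian bridge and its minimum is distributed as $\Xi$ (Vervaat 1979). The exponential moment bound for $Y$ gives uniform integrability, so $\E_0[\prod A_l^*]\sim(\sigma\sqrt k)^r\E[\Xi^r]$. We may sum (\ref{cycle}) over $r$ by (\ref{dom}) and (\ref{Z2}), and get
$$
k\sqrt{2\pi\sigma^2k}\;\Q(\tau=k)=e^{-t_*^2/24}\sum_{r\ge0}\frac{t_*^r\,\E[\Xi^r]}{r!}+o(1)=\Lambda(t_*)+o(1).
$$
This is (\ref{target}).

\section{Larger outbreaks}

Suppose now that $k/n^{2/3}\to\infty$, so that $\Pi^*\sim x\delta/(ab\sqrt{2\pi nv})$. We prove (\ref{target}) for fixed $j$ and any sequence of graphs with $|H|\le\log n$. This also gives (\ref{targetb}). Put
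$$
\varepsilon=\sqrt k/n,\qquad g=\log(a/b),\qquad \bar v=v+g^2/\beta .
$$
Then $\varepsilon=o(x^2)$, $n^{-1/2}=o(x)$ and $\bar v/n\asymp\varepsilon^2$. For fixed real $\theta$, let $\Q_\theta$ be defined like $\Q$, except that the number of groups is Poisson with mean $me^{\theta/\sqrt n}$.

The queue must survive near time 0 and be emptied exactly at time $k$. To treat the two ends alike, we introduce a process $B$ that runs backwards in time from $B(k-)=0$ and uses the same triggers as $A$. As $t$ decreases, $B$ goes up by 1 on passing an integer and down by $s-1$ on passing a trigger of size $s$. In addition, it has \emph{births}, which are steps $+1$ at rate $(B+1)/(N-t)$. Given the triggers, $A$ and $B$ are independent. Both are taken right-continuous in $t$, and each of them \emph{dies} on becoming negative.

Let $S_L$ be the event that $A$ is alive on $[0,L]$ and $B$ is alive on $[k-L,k)$. Fix a non-integer $h$ with $|h-k/2|\le1$, let $S$ be the event that both processes reach $h$ alive, and put
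$$
r(d)=\Q_\theta(S,\ A(h)-B(h)=d).
$$

\begin{lemma}\label{smooth}
We have $\Q_\theta(\tau=k)=\frac{N-h}{N-k}\,r(0)$ and, for all $d$,
$$
|r(d+1)-r(d)|\le Ck^{-1}\Q_\theta(S_{k/4}).
$$
\end{lemma}

\pf{Proof.} Condition on the triggers. Over an interval $(t,t')$ free of triggers and integers, $A$ moves from $i$ to $l$ with probability $\binom il\varrho^l(1-\varrho)^{i-l}$, where $\varrho=(N-t')/(N-t)$. As $B+1$ is a Yule process, $B$ moves from $l$ to $i$ with probability $\binom il\varrho^{l+1}(1-\varrho)^{i-l}$. At triggers and integers, the killed shifts performed by $A$ and $B$ are transposes of each other. So the killed transition matrix of $B$ over any interval is $(N-t')/(N-t)$ times the transpose of that of $A$. The first claim follows.

Next condition only on the triggers that do not come from groups consisting of a single edge. The remaining arrivals form a Poisson process of rate $\lambda(t)\asymp1$. Thus $A$ on $[0,h]$ and $B$ on $[h,k)$ are independent Markov chains, and the relation between their matrices persists. In particular, the killed matrices of $A$ have row sums at most 1 and column sums at most $a/b$.

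Let $\alpha\ge0$, of initial mass 1, evolve by these matrices or by their transposes. Extend it by zero to the negative integers, and write $\nabla\alpha$ for its sequence of differences. The shifts do not increase $\|\alpha\|_2$. Between them, the forward equation is
$$
\dot\alpha(i)=\lambda(t)\big(\alpha(i-1)-\alpha(i)\big)+\frac{(i+1)\alpha(i+1)-i\alpha(i)}{N-t},\qquad i\ge0,
$$
and the transposed generator has the same quadratic form. In both cases,
$$
\frac{d}{dt}\|\alpha\|_2^2\le-c\|\nabla\alpha\|_2^2+\frac Cn\|\alpha\|_2^2\le-c'\|\alpha\|_2^6+\frac Cn\|\alpha\|_2^2,
$$
where $t$ is elapsed time and we used Nash's inequality $\|\alpha\|_2^6\le4\|\alpha\|_1^4\|\nabla\alpha\|_2^2$. Hence $\|\alpha\|_2\le Ck^{-1/4}$ after a time $k/10$. Splitting an interval in halves and applying Cauchy-Schwarz, we see that all killed transition probabilities over intervals of length at least $k/5$ are $O(k^{-1/2})$.

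Now let $\alpha$ and $\hat\alpha$ be the conditional laws of $A(h)$ and $B(h)$, restricted to survival. We have shown that $\|\alpha\|_\infty\|\hat\alpha\|_\infty$ is at most $C/k$ times the conditional probability of $S_{k/4}$.

The sequence $\alpha$ arises from a point mass by shifts, truncations, convolutions with Poisson laws, and binomial thinnings. Each of these preserves log-concavity (without internal zeros). For thinning this is in Brenti (1989), and we recall the reason. Up to a geometric factor, thinning maps a sequence $\alpha_0$ to $d_l=\sum_i\binom il\alpha_0(i)(1-\varrho)^i$. Taking tail sums of $\alpha_0(i)(1-\varrho)^i$, $l$ times in succession, gives a log-concave sequence $(c_i)$ with
$$
d_{l-1}=c_{l-1},\qquad d_l=\sum_{i\ge l}c_i,\qquad d_{l+1}=\sum_{i>l}(i-l)c_i .
$$
Summing $c_ic_{i'}\ge c_{l-1}c_{i+i'-l+1}$ over $i,i'\ge l$ gives $d_l^2\ge d_{l-1}d_{l+1}$.

It follows that $\alpha$ is unimodal, so $\|\nabla\alpha\|_1\le2\|\alpha\|_\infty$. Since $|r(d+1)-r(d)|$ is at most the expectation of $\|\nabla\alpha\|_1\|\hat\alpha\|_\infty$, the lemma is proved.\done

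We shall use two window lengths, $L_0=\lceil k^{1/4}x^{-3/2}\rceil$ and $L_1=\lfloor n^{2/3}\rfloor$. They satisfy
$$
x^{-2}\ll L_0\ll L_1\ll k,\qquad \log n\ll L_0x\ll\sqrt k\ll L_1x .
$$

\begin{lemma}\label{ends}
For $L\in\{L_0,L_1\}$, we have $\Q_\theta(S_L)\sim x\delta/a$. Given $S_L$, the probability that $A(L)+B(k-L)\le CLx$ tends to 1.
\end{lemma}

\pf{Proof.} Note that $x\delta/a\asymp x^2$, so events of probability $O(n^{-2})$ can be ignored. Let $O=(0,2L)\cup(k-2L,k)$. Call a part triggered in $O$ \emph{extra} if it belongs to $H$ or to a group with at least two parts triggered in $O$. The other triggers in $O$ form a Poisson process, independent of the extra parts. Put $\lambda_s=s\mu_sa^{s-1}$ in the first window of $O$ and $\lambda_s=s\mu_sb^{s-1}$ in the second. The rate of size $s$ in this Poisson process is within $\epsilon_s$ of $\lambda_s$, where $\sum s^2\epsilon_s=O(L/n+n^{-1/2})=o(x)$.

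The total size $V$ of the extra parts satisfies $\E[e^V]\le\exp(|H|+CL^2/n)$. Outside an event of probability $O(n^{-2})$, we thus have $V\le V_0:=C(L^2/n+\log n)$, and no part has size exceeding $\log n$. Condition on such a list of extra parts and on the window of each. Their trigger times are then independent, with densities $(1+o(1))/(2L)$. Within $(0,L)$ or $(k-L,k)$, each of them can therefore be taken from among the points of its own Poisson process of rate $2/L$. Note that $V_0/L=o(x)$ and $V_0\log n=o(L)$.

As long as $A,B\le CL$, the departures and births can be taken from among the points of independent Poisson processes of rate $C'L/n=o(x)$. This proviso fails in $[0,L]$ or $[k-L,k)$ with probability $O(e^{-cL})$.

Consequently, at integer times and until they die, $A$ and $B+1$ are bounded above by a pair of independent random walks, and below by another such pair. All four walks start at 0. The steps of the upper and lower walks have the form
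$$
\xi-1\ \mbox{ and }\ \xi-1-\eta\quad\mbox{for }A,\qquad\quad 1-\xi+\eta\ \mbox{ and }\ 1-\xi\quad\mbox{for }B+1 .
$$
Here $\eta$ is Poisson with mean $o(x)$. In each of the four cases, $\xi$ is compound Poisson, independent of $\eta$, with jumps $s-1$ at rates $\lambda_s'$ such that $\sum s|\lambda_s'-\lambda_s|=o(x)$ and $\sum s^2\lambda_s'=O(1)$. Write $(Z_i)$ for one of the walks. Let $T$ be the first $i\ge1$ with $Z_i<0$ in the case of $A$, and with $Z_i\le0$ in the case of $B+1$.

For the two walks that bound $A$, uniformly in $z\in[b/(2a),1]$,
$$
\log\E[z^{Z_1}]=F(az)-F(a)+o(x)(1-z).
$$
The function $(F(az)-F(a))/(1-z)$ vanishes at $z=b/a$ and has slope of order $-1$. So $\E[z^{Z_1}]=1$ for some $z$ with $1-z\sim1-b/a=x/a$. Optional stopping gives $\P(T=\infty)\ge1-z$ for the lower walk. For the upper walk, $T$ is the total progeny of a branching process with offspring generating function $\phi(z)=\E[z^\xi]$ and extinction probability $z$. Here $\phi'(z)=bG'(b)+o(x)=1-\delta+o(x)$, so
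$$
\E[T;T<\infty]=z/(1-\phi'(z))=O(1/x).
$$
Thus $\P(T>L)\le1-z+O(1/(Lx))\sim x/a$.

The two walks that bound $B+1$ have mean step $1-bG'(b)+o(x)=\delta+o(x)$. The steps of the lower walk are at most 1, so $\P(T=\infty)$ equals its mean step by the ballot theorem (Tak\'acs 1967). For the upper walk, reversing the steps shows that $\P(T>i)$ is the probability of a strict ascending ladder epoch at time $i$. This probability decreases in $i$, and the number of such epochs up to time $i$ is at most $\max_{0\le l\le i}Z_l$. Hence $\P(T>i)\le\delta+o(x)+Ci^{-1/2}$. Taking $i=L$ proves the first claim.

These estimates also show that each upper walk has mean step $\mu=O(x)$ and $\E[T\wedge L]=O(Lx)$. By Wald's identity, $\E[(Z_L-\mu L)^2;T>L]=O(Lx)$, so $\P(T>L,\ Z_L>CLx)=O(1/(Lx))$. The other upper walk survives with probability $O(x)$, and $1/L=o(x^2)$. This proves the second claim.\done

\begin{lemma}\label{clt}
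Under $\Q_\theta(\,\cdot\mid S_{L_0})$, the probability of $S$ tends to 1, and $(A(h)-B(h))/(N-h)$ is asymptotically normal with mean $\theta g/\sqrt n$ and variance $\bar v/n$.
\end{lemma}

\pf{Proof.} Write $L=L_0$; all probabilities are conditional on $S_L$. For $L\le t\le k-L$, put
$$
Y(t)=\sum_{L<t_i\le t}\frac{s_i-1}{N-t_i}-\sum_{L<l\le t}\frac1{N-l},
$$
where $l$ runs over integers. Let $Y^\circ$ be defined in the same way, but counting only the groups that have no trigger in $(0,L)\cup(k-L,k)$. These groups are independent of $S_L$. The other groups that contribute to $Y$ have a total size $V'$ with $\E[e^{V'}]\le e^{CLx}$ before conditioning. As $\log n\ll Lx\ll\sqrt k$, it follows that $\sup|Y-Y^\circ|=o_P(\varepsilon)$. From the trigger rates,
$$
\E[Y^\circ(t)]=y(t/n)+\theta n^{-1/2}\big(G(a)-G(a-t/n)\big)+o(\varepsilon),
$$
and the middle term is $O(\varepsilon)$.

Number the parts of each group before marking them. The contribution to $Y^\circ$ of the $i$th parts of all groups has independent increments and variance $O(4^{-i}\varepsilon^2)$. Doob's inequality, summed over $i$, gives
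\begin{equation}\label{Ysup}
\sup_t|Y(t)-y(t/n)|=O_P(\varepsilon).
\end{equation}
Furthermore, $Y^\circ(k-L)$ is a shifted compound Poisson variable with mean $\theta g/\sqrt n+o(\varepsilon)$, variance $(1+o(1))\beta\E[\zeta^2]/n\asymp\varepsilon^2$ and jumps whose third moments sum to $O(k/n^3)=o(\varepsilon^3)$. It is therefore asymptotically normal.

Up to and including the time of death, we have
\begin{align*}
\frac{A(t)}{N-t}&=\frac{A(L)}{N-L}+Y(t)+M(t),&&L\le t\le h,\\
\frac{B(t)+1}{N-t}&=\frac{B(k-L)+1}{N-k+L}+Y(t)-Y(k-L)+\hat M(t),&&h\le t\le k-L .
\end{align*}
Given all triggers and the history in the two windows, $M$ and $\hat M$ are independent martingales, the latter in reversed time. Their jumps are $O(1/n)=o(\varepsilon)$, and their predictable variations are $\int A(N-t)^{-3}dt$ and $\int(B+1)(N-t)^{-3}dt$. The first term on each right-hand side is $o_P(\varepsilon)$ by Lemma \ref{ends}.

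Stop each process when it dies or exceeds $Ck$, with $C$ large. Up to then, the predictable variations are $O(\varepsilon^2)$. By Doob's inequality and (\ref{Ysup}), both left-hand sides equal $y(t/n)+O_P(\varepsilon)$, uniformly. With probability tending to 1, the level $Ck$ is thus never reached. Nor does a death occur in $[L_1,k-L_1]$, where $y(t/n)\ge cL_1x/n\gg\varepsilon$. An earlier death has vanishing probability because $\Q_\theta(S_{L_1})\sim\Q_\theta(S_{L_0})$. This proves the first claim.

The sum of the two predictable variations at $h$ is now $n^{-1}\int_0^xy(u)(a-u)^{-2}du+o_P(\varepsilon^2)$. Subtracting the two displayed identities gives
$$
\frac{A(h)-B(h)}{N-h}=Y^\circ(k-L)+M(h)-\hat M(h)+o_P(\varepsilon).
$$
Apply the martingale central limit theorem conditionally on the triggers and the windows. The right-hand side is then seen to be asymptotically normal, and by (\ref{var}) its asymptotic variance is $n^{-1}(v+\beta\E[\zeta]^2)=\bar v/n$.\done

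\pf{Proof of Proposition \ref{slot}} It remains to prove (\ref{target}) in the present range. By Lemma \ref{smooth}, the function $r(d)/\Q_\theta(S_{L_0})$ has increments $O(1/k)$. By Lemma \ref{clt}, it is asymptotically normal on the scale $\sqrt k$. Averaging over $|d|\le\eta\sqrt k$ and letting $\eta\to0$, we conclude that its value at 0 is asymptotic to the normal density. With Lemma \ref{ends}, this gives
\begin{equation}\label{poisson}
\Q_\theta(\tau=k)\sim\frac{x\delta}{ab\sqrt{2\pi n\bar v}}\exp\Big\{-\frac{\theta^2g^2}{2\bar v}\Big\}.
\end{equation}
Let $\mathcal N$ be the number of groups. Under $\Q_0$, it follows from (\ref{poisson}) that
$$
\E\big[e^{\theta(\mathcal N-m)/\sqrt n}\,\big|\,\tau=k\big]\sim e^{\beta\theta^2/2}\,\frac{\Q_\theta(\tau=k)}{\Q_0(\tau=k)}\sim\exp\Big\{\frac{\theta^2\beta v}{2\bar v}\Big\}.
$$
Given $\tau=k$, the variable $\mathcal N$ is thus asymptotically normal with mean $m$ and variance $mv/\bar v\asymp n$. The number of empty groups is Poisson with mean of order $n$, and is independent of everything else. Hence the conditional probability function of $\mathcal N$ has increments $O(1/n)$, and the same averaging gives $\Q_0(\mathcal N=m-j\mid\tau=k)\sim(2\pi mv/\bar v)^{-1/2}$. Finally,
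$$
\Q(\tau=k)=\Q_0(\tau=k)\,\frac{\Q_0(\mathcal N=m-j\mid\tau=k)}{\Q_0(\mathcal N=m-j)}\sim\frac{x\delta}{ab\sqrt{2\pi nv}},
$$
as required.\done

\section{The effect of short cycles}

\pf{Proof of Theorem \ref{main}} First let $k$ be constant. The right-hand side in the theorem then tends to 1, by Lemma \ref{saddle}. So does the left-hand side, by the theorem of Britton et al.\ (2008). That theorem extends to convergent sequences of parameters, since $E^{(n)}$ is stochastically increasing in each parameter and $\P(E\le k)$ is continuous in them.

Now let $k\to\infty$, so that we must prove (\ref{explicit}). Use the slot model with parameter $\gamma_n$, and let $\Pi_n$ denote $\Pi$ for this parameter. We have $n(\gamma_n-\gamma)\to\gamma^2$ and $\partial_\gamma\Phi=\Phi_1-\Phi$, and $\partial_b\psi=0$ at the minimum. By Lemma \ref{saddle}, the factors of $\Pi$ other than $e^{-nI(x)}$ change only by $1+o(1)$. Thus
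\begin{equation}\label{shift}
\Pi_n\sim\Pi\,\exp\{\beta\gamma^2(\Phi_1-\Phi)/\Phi\}.
\end{equation}
In the absence of repeats, let the state of each pair of individuals be decided by the lowest-numbered group containing both. Call the resulting cluster size $\tilde E$. By Section 2,
\begin{equation}\label{cond}
\P(E^{(n)}=k)\sim e^{\beta\gamma^2/2}\,\P(\mbox{no repeat},\ \tilde E=k).
\end{equation}

\medskip\noindent\emph{Disjoint overlaps.} We refer to repeats and overlaps as \emph{defects}. Consider a family $\mathcal O$ of $j$ overlaps in $2j$ different groups. For each of them, delete the edge, if there is one, between its two slots in the higher-numbered group. Let $E_{\mathcal O}$ be the cluster size in the slot model after these deletions. If $\mathcal O$ is the set of all defects, then $\tilde E=E_{\mathcal O}$. Let $\Sigma_{j,i}$ be the expected number of pairs $(\mathcal O,\mathcal I)$ such that $\mathcal O$ is a family of this kind with $E_{\mathcal O}=k$, and $\mathcal I$ is a set of $i$ further defects.

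Suppose that the prospective defects involve $l$ groups and require $e$ independent identifications of slots. Given the graphs of these groups, the defects are present with probability $n^{-e}$. If they are, then $E_{\mathcal O}=k$ has conditional probability $P_{l,H}$, where $H$ is obtained from the $l$ graphs by performing the deletions and identifications.

If no group takes part in two defects, then $e=l$. Parts (a) and (b) of Proposition \ref{slot} and dominated convergence show that these terms contribute
$$
(1+o(1))\,\Pi_n\,\frac{\theta_3^j}{j!}\,\frac{(\theta_1+\theta_2)^i}{i!}
$$
to $\Sigma_{j,i}$, where
$$
\theta_1=\frac{\beta\gamma^2\Phi_2}{2\Phi},\qquad
\theta_2=\frac{\beta^2\gamma^4}{4\Phi^2}\E[q^2W(\Delta)+(1-q^2)W(\Delta^+)],\qquad
\theta_3=\frac{\beta^2\gamma^4}{4\Phi^2}\E[qW(\Delta)+pW(\Delta^+)].
$$
Indeed, choosing a pair of slots in a Poisson group gives a factor $\gamma^2/2$ and leaves a Poisson number of other slots. A repeat then produces $\Gamma_2$. An overlap, for which there are two matchings, produces $\Delta$ or $\Delta^+$. The extra edge is present with probability $p$ for an overlap in $\mathcal O$, and with probability $1-q^2$ for one in $\mathcal I$.

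If some group takes part in two defects, then $e\ge l+1$. To see this, form the bipartite multigraph whose nodes are the $l$ groups and the classes of identified slots, and whose edges are the slots involved. Then $e-l$ is its cycle rank minus its number of components. The slots of a defect form a non-zero element of the cycle space, so every component has rank at least 1. A component with two defects has rank at least 2: either their sets of slots differ, or they are two overlaps on the same four slots, which are then all identified. By Proposition \ref{slot}(b), these terms contribute $O(\Pi_n/n)$.

The Bonferroni inequalities now show that, for fixed $j$,
\begin{equation}\label{sieve}
\P(\mbox{the defects are $j$ overlaps in $2j$ different groups},\ \tilde E=k)\sim\Pi_n\,e^{-\theta_1-\theta_2}\,\theta_3^j/j! .
\end{equation}

\medskip\noindent\emph{The remaining configurations.} Let $\mathcal X$ be the event that there are more than $j_0$ overlaps, or two overlaps with a group in common. The same counting gives $\P(\mathcal X)\le C/j_0+C/n$. For a set $D$ of groups, let $\|D\|$ be their total number of slots. Let $\mathcal B_D$ be the event that these groups have no repeats, that each overlaps another one in $D$, and that the overlaps within $D$ already cause $\mathcal X$ to occur.

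On $\mathcal B_D$, the groups in $D$ define a graph $H_D$ on their members, by the rule of the lowest-numbered group. Given their configuration up to relabelling of the individuals, $H_D$ is placed in the population by a uniform injection. Independent uniform assignment of its vertices is injective with probability at least $e^{-|H_D|}$. Hence $H_D$ and the groups outside $D$ give a cluster of size $k$ with conditional probability at most $e^{|H_D|}P_{|D|,H_D}\le K^{1+\|D\|}\Pi_n$. Summing over the possible sets $D$ of all groups that take part in overlaps, we obtain
\begin{equation}\label{tail}
\P(\mbox{no repeat},\ \mathcal X,\ \tilde E=k)\le K\Pi_n\sum_D\E[K^{\|D\|};\mathcal B_D]\le K\Pi_n\,\E[(2K)^V;\mathcal X].
\end{equation}
Here $V$ is the total number of slots in the groups without repeats that overlap another such group.

We claim that $\E[K^V]=O(1)$ for every fixed $K\ge1$. A graph without isolated vertices has a spanning forest of stars with at least one edge each, and disjoint sets of groups are independent. Therefore $\log\E[K^V]$ is at most the sum, over all stars $D$ of groups, of the expectation of $K^{\|D\|}$ on the event that the center has no repeat and overlaps every leaf. Given a center with $s\le n$ distinct members, a given leaf contributes a factor at most $\binom s2(K\gamma_n/n)^2e^{\gamma_n(K-1)}$. The sum is thus at most
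$$
m\,\E\big[K^s(e^{Cs^2/n}-1);s\le n\big]\le C\,\E\big[s^2K^se^{Cs}\big]=O(1),
$$
where $s$ is Poisson($\gamma_n$). This proves the claim.

By Cauchy-Schwarz, the right-hand side of (\ref{tail}) is at most $C\Pi_n(1/j_0+1/n)^{1/2}$. Sum (\ref{sieve}) over $j\le j_0$ and let $j_0\to\infty$. With (\ref{shift}) and (\ref{cond}), this gives
$$
\P(E^{(n)}=k)\sim\Pi\,\exp\Big\{\frac{\beta\gamma^2}2+\beta\gamma^2\,\frac{\Phi_1-\Phi}{\Phi}-\theta_1-\theta_2+\theta_3\Big\}=e^J\,\Pi,
$$
and the theorem is proved.\done

\section{The final outcome of the epidemic}

When $k=O(n^{2/3})$, Theorem \ref{main} takes the form
\begin{equation}\label{window}
\frac{\P(E^{(n)}=k)}{\P(E=k)}\sim\Lambda\Big(\frac{\sqrt{v'(0)}\,k^{3/2}}{n}\Big)\exp\Big\{-\frac{I''(0)k^2}{2n}-\frac{I'''(0)k^3}{6n^2}\Big\}.
\end{equation}
Since this is uniform in the parameters, it includes the critical window. To find where the branching process approximation breaks down, we need the sign of $I''(0)$.

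\begin{prop}\label{sign}
The sign of $-I''(0)$ is that of $R_0-1$. In particular, $I''(0)=0$ if and only if $R_0=1$.
\end{prop}

\pf{Proof.} Let $b=b(0)$. Since $F'(1)=R_0-1$ at $x=0$, the sign of $1-b$ is that of $R_0-1$. Put $\phi(s)=1-b^{s-1}$, so that
$$
w(s)=1-xs\phi(s)+x^2\binom s2(1+b^{s-2})+O(x^3).
$$
Add two vertices to $\Gamma$, with all new edges present independently with probability $p$. Let $C_1$ and $C_2$ be their parts, and write $\phi_i=\phi(|C_i|)$. Expanding $\psi$ to second order in $x$ and using $bG'(b)=1$, we get
$$
-\frac{I''(0)}{\beta\gamma^2}=\E[\phi_1;C_1=C_2]+\E[\phi_1\phi_2;C_1\ne C_2]-\E[\phi(1+R)]^2 .
$$
This vanishes if $b=1$.

If $b<1$, then $\phi$ is increasing with values in $[0,1)$, and the first two terms add up to more than $\E[\phi_1\phi_2]$. Harris' inequality given $|\Gamma|$, followed by Jensen's inequality, gives $\E[\phi_1\phi_2]\ge\E[\phi_1]^2\ge\E[\phi(1+R)]^2$.

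If $b>1$, the first term is negative and $|\phi|$ is increasing. Reveal the part of the first new vertex while ignoring the second; its size is distributed as $1+R$. The other old vertices then carry an Erd\H{o}s-R\'enyi graph of Poisson order with mean at most $\gamma$. On $\{C_1\ne C_2\}$, the part $C_2$ is formed in this graph, so the second term is at most $\E[\phi(1+R)]^2$.\done

\pf{Proof of Corollary \ref{cor}} Replacing $\beta$ by $m/n$ changes it by $O(1/n)$. By Lemma \ref{saddle} and (\ref{progeny}), this affects none of the statements.

(a) Sufficiency follows from (\ref{window}) and Proposition \ref{sign}. For necessity, let $R_0\ne1$ and $k\sim c\sqrt n$. The ratio then tends to $e^{-c^2I''(0)/2}\ne1$. If $R_0=1$ and $k^{3/2}\sim cn$, it tends to $1+c\sqrt{v'(0)}\,\E[\Xi]+O(c^2)$, which differs from 1 for small $c>0$.

(b) The estimate follows from Theorem \ref{main} and (\ref{progeny}). For $0<x<1$, the choice $b=1-x$ makes $W\equiv1$, and
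$$
\psi(x,1-x)=0,\qquad \partial_b\psi(x,1-x)=\log\frac{1-x}{f(1-x)} .
$$
By Lemma \ref{saddle}, $I(x)\ge0$, with equality if and only if $f(1-x)=1-x$, that is, $x=1-\rho$. Also $I(0)=0$. Finally $I(1)>0$, since $\psi(1,b)$ starts from 0 at $b=0$ and decreases up to $b(1)$.

(c) At $x=1-\rho$ we have $b=\rho$, $a=1$, $J=0$ and $\delta=1-f'(\rho)$. The derivative of $x\mapsto\partial_b\psi(x,1-x)$ at this point is $-\delta/\rho$. Taylor expansion in $b$ gives $I(x)\sim(\partial_b\psi(x,1-x))^2/(2v)$ as $x\to1-\rho$. Since $I$ is analytic,
$$
I(x)=\frac{(x-1+\rho)^2}{2\varsigma^2}+O(|x-1+\rho|^3).
$$
Insert this and $\chi(n-k)\sim(2\pi n\rho)^{-1/2}$ in (\ref{explicit2}).\done

\section{Discussion}

We have determined every point probability of the final size to first order, for all fixed values of the parameters. The exponential rate depends on the groups only through $\Phi$. Individuals who share two groups do not influence the rate, but they do influence the prefactor, through the second term of $J$. That term vanishes at $x=0$ and at $x=1-\rho$, so it plays no role for typical outcomes.

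The proof gives no rate for the relative error, and it does not cover parameters that leave every compact set. Nor does it cover the individual weights and random infectious periods of Ball et al.\ (2014). With either of these features, the state of the exploration is no longer described by the length of a single queue. A formula valid for all $k$ in that setting remains an open problem.

\section*{References}
\begingroup\parindent0pt\parskip4pt

Aldous, D. (1997): Brownian excursions, critical random graphs and the multiplicative coalescent, \emph{Annals of Probability} \textbf{25}, 812--854.

Andreis, L. and Veshaj, M. (2026): Counting connected multitype graphs with prescribed edge counts, arXiv:2606.17912.

Ball, F., Sirl, D. and Trapman, P. (2014): Epidemics on random intersection graphs, \emph{Annals of Applied Probability} \textbf{24}, 1081--1128.

Barbour, A. D. and Utev, S. (2004): Approximating the Reed-Frost epidemic process, \emph{Stochastic Processes and their Applications} \textbf{113}, 173--197.

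Behrisch, M., Coja-Oghlan, A. and Kang, M. (2014): Local limit theorems for the giant component of random hypergraphs, and The asymptotic number of connected $d$-uniform hypergraphs, \emph{Combinatorics, Probability and Computing} \textbf{23}, 331--366 and 367--385.

Bollob\'as, B. (1980): A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, \emph{European Journal of Combinatorics} \textbf{1}, 311--316.

Bollob\'as, B., Janson, S. and Riordan, O. (2011): Sparse random graphs with clustering, \emph{Random Structures \& Algorithms} \textbf{38}, 269--323.

Bollob\'as, B. and Riordan, O. (2016): Counting connected hypergraphs via the probabilistic method, \emph{Combinatorics, Probability and Computing} \textbf{25}, 21--75.

Brenti, F. (1989): Unimodal, log-concave and P\'olya frequency sequences in combinatorics, \emph{Memoirs of the American Mathematical Society} \textbf{413}.

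Britton, T., Deijfen, M., Lager{\aa}s, A. N. and Lindholm, M. (2008): Epidemics on random graphs with tunable clustering, \emph{Journal of Applied Probability} \textbf{45}, 743--756; arXiv:0708.3939.

Chinyaev, B. (2025): On the asymptotics of the connectivity probability of random bipartite graphs, arXiv:2504.10640.

Chinyaev, B. and Shklyaev, A. (2025): On the asymptotics of the connectivity probability of Erd\H{o}s-R\'enyi graphs, arXiv:2504.08576.

Clancy, D. (2024): Near-critical bipartite configuration models and their associated intersection graphs, arXiv:2410.11975.

Deijfen, M. and Kets, W. (2009): Random intersection graphs with tunable degree distribution and clustering, \emph{Probability in the Engineering and Informational Sciences} \textbf{23}, 661--674.

Dong, L. and Hu, Z. (2022): Central limit theorem for the largest component of random intersection graph, \emph{Electronic Journal of Combinatorics} \textbf{29}.

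van der Hofstad, R., Komj\'athy, J. and Vadon, V. (2022): Phase transition in random intersection graphs with communities, \emph{Random Structures \& Algorithms} \textbf{60}, 406--461.

van der Hofstad, R. and Spencer, J. (2006): Counting connected graphs asymptotically, \emph{European Journal of Combinatorics} \textbf{27}, 1294--1320.

Janson, S. (2007): Brownian excursion area, Wright's constants in graph enumeration, and other Brownian areas, \emph{Probability Surveys} \textbf{4}, 80--145.

Kallenberg, O. (1973): Canonical representations and convergence criteria for processes with interchangeable increments, \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} \textbf{27}, 23--36.

Karo\'nski, M., Scheinerman, E. and Singer-Cohen, K. (1999): On random intersection graphs: the subgraph problem, \emph{Combinatorics, Probability and Computing} \textbf{8}, 131--159.

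Lager{\aa}s, A. N. and Lindholm, M. (2008): A note on the component structure in random intersection graphs with tunable clustering, \emph{Electronic Journal of Combinatorics} \textbf{15}, N10.

Nash, J. (1958): Continuity of solutions of parabolic and elliptic equations, \emph{American Journal of Mathematics} \textbf{80}, 931--954.

Shabanov, D. and Zakharov, P. (2026): Asymptotic normality of the giant component size in a random bipartite graph, arXiv:2607.15789.

Spencer, J. (1997): Enumerating graphs and Brownian motion, \emph{Communications on Pure and Applied Mathematics} \textbf{50}, 291--294.

Stepanov, V. E. (1970): On the probability of connectedness of a random graph $\mathcal G_m(t)$, \emph{Theory of Probability and its Applications} \textbf{15}, 55--67.

Tak\'acs, L. (1967): \emph{Combinatorial methods in the theory of stochastic processes}, Wiley.

Vervaat, W. (1979): A relation between Brownian bridge and Brownian excursion, \emph{Annals of Probability} \textbf{7}, 143--149.

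Wang, M. (2023): Large random intersection graphs inside the critical window and triangle counts, arXiv:2309.13694.

\endgroup
\end{document}
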